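\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Radial independence tests in prescribed dimensions]{Radial kernels for independence tests of several variables in prescribed dimensions and without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the radial kernels that are positive definite independent of order $k$ on a given product $\R^{d_1}\times\dots\times\R^{d_n}$, for all $0\le k\le n$ and all finite or infinite $d_i$. Neither continuity nor measurability is assumed in the variables with $d_i\ge2$. In the variables with $d_i=1$ continuity is assumed, and we show that it cannot be dropped. This extends a theorem of Guella on continuous kernels that are valid in all dimensions at once. We also determine exactly which of these kernels detect independence, or a Lancaster or Streitberg interaction, both for discrete and for arbitrary Borel probabilities.
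\end{abstract}

\keywords{Independence tests; Probability interactions; Radial positive definite functions; Automatic continuity; Characteristic kernels}
\subjclass[2020]{42A82; 43A35; 46E22; 62H15}

\maketitle
\tableofcontents

\section{Introduction}

Many tests for the independence of a probability $P$ on $\X=\prod_{i=1}^n\R^{d_i}$ evaluate a quadratic form at the signed measure $P-\bigtimes_iP_i$. Examples are the Hilbert--Schmidt Independence Criterion \cite{Gretton}, distance covariance \cite{Szekely} and distance multivariance \cite{Boettcher}. When the kernel depends only on the distances in the factors, the form is
\begin{equation}\label{form}
I_g(\mu):=\int_\X\int_\X g(\|x_1-y_1\|^2,\dots,\|x_n-y_n\|^2)\,d\mu(x)\,d\mu(y),
\end{equation}
and one would like to know which functions $g:[0,\infty)^n\to\R$ may be used.

Guella \cite{Guella}, continuing the case $n=2$ in \cite{Guella2023}, calls $g$ positive definite independent of order $k$ when $(-1)^kI_g$ is nonnegative on the discrete measures whose marginals on fewer than $k$ factors vanish. Independence corresponds to $k=2$, and the Lancaster and Streitberg interactions to $k=n$. His main result is \cite[Theorem 6.8]{Guella}, completed by Theorems 4.7 and 5.1 there for $k=n$ and $k=0$. It gives an integral representation of the \emph{continuous} functions that have this property in \emph{all dimensions at once}, and shows that it suffices to test product measures. The first hypothesis excludes kernels as simple as the indicator of $x\neq y$. The second excludes oscillating kernels that are valid in the dimensions where the data actually lie.

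Our main result, Theorem \ref{main}, removes both hypotheses. It holds for every $0\le k\le n$ and every fixed $d\in(\mathbb N\cup\{\infty\})^n$, and when all $d_i\ge2$ the function $g$ is not even assumed to be measurable. Bessel functions replace the exponentials of \cite{Guella}, and all possible discontinuities come from mass at infinity of the representing measures. Continuity is kept only in the variables with $d_i=1$, where the statement is false without it (Remark \ref{sharp}).

We then decide when the form gives a test. Theorem \ref{strict} does so for discrete probabilities, extending \cite[Corollary 6.12]{Guella}. Theorem \ref{charac} does so for all Borel probabilities for which the integral in Equation \ref{form} converges absolutely. The two answers agree for the class studied in \cite{Guella}, but they differ as soon as one factor has finite dimension.

In fixed dimensions and for continuous $g$, the representation for $k=0$ is in \cite{Fernandez,Alonso}, and the one for $k=1$ is a form of the L\'evy--Khintchine formula. The case $k=n$, $d_i=1$ is related to the spectral theory of multiparameter processes with stationary increments \cite{Basse}. Support conditions like the one in Theorem \ref{charac} are known for positive definite kernels and for product kernels \cite{Sriperumbudur,Szabo,Boettcher}. Kernel mean embeddings and Kronecker products of general kernels of order $k$ are studied in \cite{Guella2024b}.

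The removal of continuity rests on Theorem \ref{plane}: a radial positive definite function on the plane differs from a continuous one only at the origin. This was conjectured by Schoenberg \cite{Schoenberg} and proved for measurable functions by Crum \cite{Crum}, see \cite{Gneiting}. Without measurability, the closest result is the rigidity theorem in OpenAI's work on the chromatic number of the plane \cite{OpenAI}; see \cite{Davies} for later work on other sets of distances. It concerns probabilities on the dual of the discrete group of complex algebraic numbers. If such a probability is invariant under algebraic rotations and gives no mass to the continuous characters, then it is the Haar measure. Theorem \ref{plane} is the counterpart for the whole plane, and we claim no priority for this phenomenon. Since we need all real distances, we give a short self-contained proof in Section \ref{one}.

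\section{Definitions}\label{defs}

We write $[n]=\{1,\dots,n\}$ and $\R^\infty=\ell^2$. Hilbert spaces are real. For a Polish space $X$, $\mathfrak M(X)$ is the space of finite real Borel measures and $\mathcal M(X)$ is the subspace of discrete, that is, finitely supported, ones.

\begin{center}
Kernels and measures
\end{center}

A symmetric kernel $K:X\times X\to\R$ is positive definite (PD) if $\iint K\,d\mu\,d\mu\ge0$ for all $\mu\in\mathcal M(X)$, and strictly positive definite (SPD) if equality forces $\mu=0$. It is conditionally negative definite (CND) if $\iint K\,d\mu\,d\mu\le0$ for all $\mu\in\mathcal M(X)$ with $\mu(X)=0$.

Kronecker products of PD (SPD) kernels are PD (SPD). A bounded continuous PD kernel gives a nonnegative form on all of $\mathfrak M(X)$. If $K$ is CND then $e^{-K}$ is PD, and if $K$ also vanishes on the diagonal then $\sqrt K$ is a pseudometric \cite[Chapter 3]{Berg}. By the last fact, if $f(\|x-y\|^2)$ is PD or CND and $f$ is continuous at $0$, then $f$ is continuous.

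We also use the bimeasure theorem \cite[Theorem 2.1.10]{Berg}. Let $X,Y$ be Polish and let $\kappa(A,B)$ be a finite nonnegative Borel measure in each of $A\subset X$ and $B\subset Y$. Then $\kappa(A,B)=\theta(A\times B)$ for a nonnegative $\theta\in\mathfrak M(X\times Y)$.

\begin{center}
Radial kernels of one variable
\end{center}

For $m\in\mathbb N$ and $r\ge0$, let $\sigma_{m,r}$ be the uniform probability on $\{\xi\in\R^m:\|\xi\|^2=2mr\}$. Define $\omega_m$ by
$$
\omega_m(r\|x\|^2)=\int e^{\mathrm i\,\xi\cdot x}\,d\sigma_{m,r}(\xi),\qquad\text{and put}\qquad \omega_\infty(s)=e^{-s}.
$$
Thus $\omega_1(s)=\cos\sqrt{2s}$ and $\omega_3(s)=\sin\sqrt{6s}/\sqrt{6s}$. For every $m$ we have $0\le1-\omega_m(s)\le\min(2,s)$, and $(1-\omega_m(s))/s\to1$ as $s\to0$. If $m\ge2$, then $\omega_m(s)\to0$ as $s\to\infty$.

Let $R_1=[0,\infty)$, and let $R_m=[0,\infty]$ for $2\le m\le\infty$. For $r\in R_m$ and $t\ge0$ put
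$$
\rho(r)=\frac r{1+r},\qquad \beta_m(r,t)=\frac{1-\omega_m(rt)}{\rho(r)}.
$$
The values at $r=0$ and $r=\infty$ are defined as limits:
$$
\beta_m(0,t)=t,\qquad\rho(\infty)=1,\qquad\omega_m(\infty\cdot t)=\mathbf 1_{\{0\}}(t),\qquad\beta_m(\infty,t)=\mathbf 1_{(0,\infty)}(t).
$$
From $1/\rho(r)=1+1/r$ we get
\begin{equation}\label{betabound}
0\le\beta_m(r,t)\le2+t,\qquad\text{and}\qquad\beta_m(r,t)\le2t\quad\text{if } r\le1 .
\end{equation}

The next result is classical \cite{Schoenberg,Neumann}. For finite $m$ it is the radial case of the Bochner and L\'evy--Khintchine theorems.

\begin{theorem}\label{classical}
Let $1\le m\le\infty$ and let $f:[0,\infty)\to\R$ be continuous.
\begin{enumerate}
\item[$(a)$] The kernel $f(\|x-y\|^2)$ is PD on $\R^m$ if and only if $f(t)=\int\omega_m(rt)\,d\kappa(r)$ for a nonnegative $\kappa\in\mathfrak M([0,\infty))$.
\item[$(b)$] It is CND on $\R^m$ with $f(0)=0$ if and only if $f(t)=\int\beta_m(r,t)\,d\kappa(r)$ for a nonnegative $\kappa\in\mathfrak M([0,\infty))$.
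\end{enumerate}
In both cases $\kappa$ is unique.
\end{theorem}

In the following theorem, part $(a)$ is due to Sun \cite{Sun} when $m$ and $r$ are finite, and part $(b)$ is in \cite{Guella2022}. The remaining cases of $(a)$ are trivial or follow from $(b)$.

\begin{theorem}\label{known}
$(a)$ If $2\le m\le\infty$ and $0<r\le\infty$, then $\omega_m(r\|x-y\|^2)$ is SPD on $\R^m$.

$(b)$ If $\mathcal H$ is a separable Hilbert space and $0\ne\mu\in\mathfrak M(\mathcal H)$, then $\iint e^{-\|x-y\|^2}d\mu(x)d\mu(y)>0$.
\end{theorem}

\begin{center}
Invariant means
\end{center}

A real function $\phi$ on an abelian group is PD if the kernel $\phi(x-y)$ is PD. Equivalently, $\phi(x)=\langle U_x\xi,\xi\rangle$ for an orthogonal representation $U$ and a vector $\xi$. Representations are not assumed to be continuous.

Let $\T\subset\Cp$ be the unit circle. Being abelian, it has an invariant mean defined on \emph{all} bounded real functions. We fix one and denote it by $\E_u$, where $u$ is the variable. Let $V$ be an orthogonal representation of $\T$ and let $Q$ be the projection onto its fixed vectors. By the mean ergodic theorem \cite{Alaoglu}, $Q\xi$ is the element of least norm in the closed convex hull of $\{V_u\xi:u\in\T\}$, and consequently
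\begin{equation}\label{ergodic}
\E_u\langle V_u\xi,\zeta\rangle=\langle Q\xi,Q\zeta\rangle .
\end{equation}

\section{Marginals, interactions and difference operators}\label{inter}

From now on we fix $d\in(\mathbb N\cup\{\infty\})^n$ and $0\le k\le n$. We put $X_i=\R^{d_i}$, $\X_F=\prod_{i\in F}X_i$ and $\X=\X_{[n]}$. The marginal of $\mu$ on $\X_F$ is $\mu_F$, where $\mu_\emptyset$ is the total mass. As in \cite{Guella,Guella2024b},
$$
\mathfrak M_k=\{\mu\in\mathfrak M(\X):\mu_F=0\text{ whenever }|F|<k\},\qquad\mathcal M_k=\mathfrak M_k\cap\mathcal M(\X).
$$
A product measure with at least $k$ factors of total mass zero belongs to $\mathfrak M_k$. If $g$ depends on fewer than $k$ variables, then $I_g$ vanishes on $\mathcal M_k$. If such a $g$ is bounded and Borel, then $I_g$ also vanishes on $\mathfrak M_k$.

\begin{definition}
A function $g:[0,\infty)^n\to\R$ is PDI$_k^d$ if $(-1)^kI_g(\mu)\ge0$ for all $\mu\in\mathcal M_k$, and SPDI$_k^d$ if in addition equality forces $\mu=0$. It is \emph{admissible} if it is continuous as a function of $(t_i)_{d_i=1}$ for all fixed values of the other variables.
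\end{definition}

When all $d_i\ge2$, every function is admissible.

For a probability $P$ on $\X$ and a partition $\pi$ of $[n]$, let $P_\pi=\bigtimes_{F\in\pi}P_F$. For $k\ge2$, an \emph{interaction of order $k$} is a map
$$
\mathcal T[P]=P+\sum_\pi a_\pi P_\pi
$$
with values in $\mathfrak M_k$, where the $a_\pi$ are constants and $\pi$ runs over the partitions whose blocks all have fewer than $k$ elements. Examples are $P-\bigtimes_iP_i$ for $k=2$, the Streitberg interaction for $k=n$, and the generalized Lancaster interaction
$$
\Lambda_k^n[P]=P+\sum_{j=0}^{k-1}(-1)^{k-j}\binom{n-j-1}{n-k}\sum_{|F|=j}P_F\times\bigtimes_{i\notin F}P_i ,
$$
see \cite[Section 3]{Guella} and \cite{Guella2024b}. The interactions of the symmetric partition lattices of order $k$ in \cite{Guella2026} are further examples. Whenever $k\ge2$ we fix an interaction $\mathcal T$ of order $k$. Conditions involving $\mathcal T$ are to be omitted when $k\le1$.

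For product measures, the next lemma is essentially in \cite{Guella,Guella2026}.

\begin{lemma}\label{realize}
Let $k\ge2$ and let $\mu\in\mathfrak M_k$ be discrete or a product measure. Then $\mathcal T[P]=\varepsilon\mu$ for some $\varepsilon>0$ and some probability $P$, which is discrete if $\mu$ is.
\end{lemma}

\begin{proof}
There are a product probability $P'$ and $\varepsilon>0$ with $\varepsilon|\mu|\le P'$. Indeed, take the uniform probability on a finite grid if $\mu$ is discrete, and a multiple of $|\mu|$ otherwise. The probability $P=P'+\varepsilon\mu$ satisfies $P_F=P'_F$ for $|F|<k$, so every $P_\pi$ in the sum equals $P'$. Since $\mathcal T[P]$ has total mass zero, $\sum a_\pi=-1$. Hence $\mathcal T[P]=P-P'$.
\end{proof}

For a vector $t$ with nonnegative entries let $\pos(t)=\{i:t_i>0\}$, and put
$$
\partial^n_{k-1}=\{t\in[0,\infty)^n:|\pos(t)|<k\}.
$$
Let $Z_ig$ be the function obtained from $g$ by setting $t_i=0$, and let $\Delta_i=1-Z_i$. These operators commute, and $Z_F$, $\Delta_F$ denote their products over $i\in F$. Expanding $\prod_i(\Delta_i+Z_i)$ gives
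\begin{equation}\label{anova}
g=\sum_{S\subset[n]}\Delta_SZ_{S^c}g .
\end{equation}
The term indexed by $S$ depends only on $t_S$, and it vanishes unless $S\subset\pos(t)$. Discarding the terms with $|S|<k$ thus produces a function that vanishes on $\partial_{k-1}^n$ and has the same form on $\mathcal M_k$. So, as in \cite[Lemma 6.2]{Guella}, vanishing on $\partial^n_{k-1}$ is only a normalization.

\begin{lemma}\label{determine}
If $g$ vanishes on $\partial_{k-1}^n$ and $\Delta_Fg=0$ for all $|F|=k$, then $g=0$.
\end{lemma}

\begin{proof}
In Equation \ref{anova}, $Z_{S^c}g=0$ when $|S|<k$, and $\Delta_Sg=0$ when $|S|\ge k$.
\end{proof}

We use the polynomials $H_k^n$ of \cite{Guella} in the form
$$
H_k^n(a)=\sum_{|S|\ge k}\prod_{i\in S}(a_i-1)=\prod_{i=1}^na_i-\sum_{|S|<k}\prod_{i\in S}(a_i-1).
$$
Since $\omega_m$ changes sign for finite $m$, we need them outside $[0,1]^n$.

\begin{lemma}\label{sign}
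If $k\ge1$ and $a\in[-1,1]^n$, then $(-1)^kH_k^n(a)\ge0$.
\end{lemma}

\begin{proof}
We have $-H_1^n(a)=1-\prod_ia_i\ge0$. For $k\ge2$ use induction on $n$ and
$$
H_k^n(a',a_n)=H_k^{n-1}(a')-(1-a_n)H_{k-1}^{n-1}(a'),
$$
where $H_n^{n-1}=0$.
\end{proof}

\section{Radial kernels of one variable without continuity}\label{one}

Let $\mathscr P$ be the set of all PD functions $\phi:\Cp\to\R$ that depend only on $|z|$ and satisfy $\phi(0)=1$. It is convex, and compact for pointwise convergence. We shall prove that its only discontinuous extreme point is $\mathbf 1_{\{0\}}$.

Three devices are used: the stability of the purely discontinuous functions under averaging over rotations, van der Corput estimates for polynomials in a rotation, and the reflection of a linear factor in $\T$. To the best of our recollection, versions of these appear in \cite{OpenAI}, and they should be credited to that paper. Working with extreme points allows us to avoid the transfinite induction used there.

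For $\phi\in\mathscr P$, take a Hilbert space $\mathcal H$ with a total family of vectors $v(z)$ such that $\langle v(z),v(w)\rangle=\phi(z-w)$. The formulas $U_av(z)=v(z+a)$ and $V_uv(z)=v(uz)$ define orthogonal representations of $\Cp$ and $\T$, with $V_uU_aV_u^{-1}=U_{ua}$. Let $Q$ be the projection onto the vectors fixed by $V$. For $N\ge1$ the map $u\mapsto u^N$ is onto $\T$, so Equation \ref{ergodic} gives
\begin{equation}\label{Phi}
\E_u\,\phi(z-u^Nw)=\langle Qv(z),Qv(w)\rangle=:\Phi(z,w).
\end{equation}
The function $\Phi$ depends only on $|z|$ and $|w|$. It is PD on the group $\Cp^2$, being a mean of PD functions. Hence
$$
\mathcal A\phi(z):=\Phi(z,z)
$$
defines a map $\mathcal A:\mathscr P\to\mathscr P$.

For a real PD function $\phi$ on $\Cp$ put
$$
\gamma(\phi)=\lim_{\delta\to0}\ \inf_\lambda\iint\phi(z-w)\,d\lambda(z)\,d\lambda(w),
$$
where $\lambda$ runs over the discrete probabilities on the disc $|z|<\delta$. This number measures the continuous part of $\phi$.

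\begin{lemma}\label{contpart}
Let $U$ be an orthogonal representation of $\Cp$ and let $\phi(z)=\langle U_z\xi,\xi\rangle$. Let $\Pi$ be the projection onto the vectors $\zeta$ for which $z\mapsto U_z\zeta$ is norm continuous. Then $\gamma(\phi)=\|\Pi\xi\|^2$. If $\phi\ge c>0$ on a nonempty open set, then $\gamma(\phi)>0$.
\end{lemma}

\begin{proof}
These vectors form a closed invariant subspace, so $\Pi$ commutes with $U$. Let $C_\delta$ be the closed convex hull of $\{U_z\xi:|z|<\delta\}$, and let $\xi_\delta$ be its element of least norm. Then $\|\xi_\delta\|^2$ increases to $\gamma(\phi)$ as $\delta\to0$, and
$$
\|\xi_{\delta'}-\xi_\delta\|^2\le\|\xi_{\delta'}\|^2-\|\xi_\delta\|^2,\qquad\delta'<\delta .
$$
So $\xi_\delta$ converges to a vector $\xi_0\in\bigcap_\delta C_\delta$ with $\|\xi_0\|^2=\gamma(\phi)$. If $|z|<\delta$, then $(\xi_0+U_z\xi_0)/2\in C_{2\delta}$, and the parallelogram law gives
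$$
\|\xi_0-U_z\xi_0\|^2\le4\big(\gamma(\phi)-\|\xi_{2\delta}\|^2\big).
$$
Therefore $\Pi\xi_0=\xi_0$. Also $\|\Pi\xi_0-\Pi\xi\|\le\sup_{|z|<\delta}\|U_z\Pi\xi-\Pi\xi\|$, which tends to $0$ with $\delta$. Thus $\xi_0=\Pi\xi$. Finally, if $\phi\ge c$ near $z_0$, then $\langle\zeta,U_{-z_0}\xi\rangle\ge c$ for all $\zeta\in C_\delta$ when $\delta$ is small, so $\xi_0\ne0$.
\end{proof}

\begin{lemma}\label{persist}
If $\phi\in\mathscr P$ and $\gamma(\phi)=0$, then $\gamma(\mathcal A\phi)=0$.
\end{lemma}

\begin{proof}
Write $\Phi(z,w)=\langle W_{(z,w)}\xi,\xi\rangle$, where $W$ is an orthogonal representation of $\Cp^2$ and $\|\xi\|=1$. For $h\in\T\cup\{0\}$, let $\Pi_h$ be the projection of Lemma \ref{contpart} for the representation $z\mapsto W_{(z,hz)}$. We have $\Phi(z,0)=\phi(z)$, and $\Phi(z,hz)=\mathcal A\phi(z)$ for $h\in\T$. Hence
$$
\Pi_0\xi=0,\qquad\|\Pi_h\xi\|^2=\gamma(\mathcal A\phi),\quad h\in\T .
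$$
As $\Cp^2$ is abelian, the range of $\Pi_h$ is invariant under $W$. So $\Pi_h$ commutes with $W$, and therefore it preserves the range of every $\Pi_{h'}$.

Let $h\neq h'$ in $\T$. The orbit map of $\Pi_h\Pi_{h'}\xi$ is continuous along two complex lines that span $\Cp^2$. Since $W$ acts by isometries, it is continuous on $\Cp^2$. In particular this vector is in the range of $\Pi_0$, and
$$
\langle\Pi_h\xi,\Pi_{h'}\xi\rangle=\langle\xi,\Pi_h\Pi_{h'}\xi\rangle=0 .
$$
Since $\langle\xi,\Pi_h\xi\rangle=\|\Pi_h\xi\|^2$, Bessel's inequality gives $\sum_{h\in\T}\|\Pi_h\xi\|^2\le1$. All the terms are equal, so they are zero.
\end{proof}

For a bounded map $y:\T\to\mathcal H$, define $\overline y\in\mathcal H$ by $\langle\overline y,\zeta\rangle=\E_u\langle y(u),\zeta\rangle$. The first part of the next lemma is van der Corput's inequality.

\begin{lemma}\label{vdc}
$(a)$ We have $\|\overline y\|^2\le\E_h\E_u\langle y(hu),y(u)\rangle$.

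$(b)$ Let $\phi\in\mathscr P$ and $N\ge1$. If $p$ is a complex polynomial of degree at most $N$ whose coefficient of $u^N$ is $c$, then
$$
|\E_u\,\phi(p(u))|^{2^N}\le\mathcal A^N\phi(c).
$$
\end{lemma}

\begin{proof}
$(a)$ Let $\psi(h)=\E_u\langle y(hu),y(u)\rangle$. For finitely many real numbers $\lambda_h$,
$$
\sum_{h,h'}\lambda_h\lambda_{h'}\psi(h/h')=\E_u\Big\|\sum_h\lambda_hy(hu)\Big\|^2 .
$$
So $\psi$ is PD. If $(\lambda_h)$ is a probability vector, then $\sum_h\lambda_hy(hu)$ has mean $\overline y$, and the right side is at least $\|\overline y\|^2$. By the mean ergodic theorem, the infimum of the left side over probability vectors is $\E_h\psi(h)$.

$(b)$ The polynomial $p_h(u)=(p(hu)-p(u))/u$ has degree at most $N-1$, and its coefficient of $u^{N-1}$ is $c(h^N-1)$. Part $(a)$ for $y(u)=v(p(u))$ gives
$$
|\E_u\phi(p(u))|^2=\langle\overline y,v(0)\rangle^2\le\E_h\E_u\phi(p_h(u)).
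$$
For $N=1$ the right side is $\mathcal A\phi(c)$. For $N\ge2$, Jensen's inequality and induction give
$$
|\E_u\phi(p(u))|^{2^N}\le\E_h|\E_u\phi(p_h(u))|^{2^{N-1}}\le\E_h\,\mathcal A^{N-1}\phi\big(c(h^N-1)\big).
$$
The last mean equals $\mathcal A^N\phi(c)$, by Equation \ref{Phi} applied to $\mathcal A^{N-1}\phi$.
\end{proof}

For an extreme point, the means along certain trinomials can be computed approximately.

\begin{lemma}\label{trinomial}
Let $\phi$ be an extreme point of $\mathscr P$ and let $b>0$. Then
$$
\lim_{N\to\infty}\ \sup_{z\in\Cp}\big|\E_u\,\phi(bu^N+bu-z)-\phi(b)^2\phi(z)\big|=0 .
$$
\end{lemma}

\begin{proof}
For fixed $w$, the two radial functions
$$
\phi(z)\pm\Phi(z,w)=\tfrac12\,\E_u\big\langle U_z(v(0)\pm v(uw)),\,v(0)\pm v(uw)\big\rangle
$$
are PD in $z$, and their sum is $2\phi$. By extremality, $\Phi(\cdot,w)$ is a multiple of $\phi$. Evaluating at $0$ we obtain
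\begin{equation}\label{spherical}
\Phi(z,w)=\phi(z)\phi(w).
\end{equation}

Let $N\ge2$, $y_N(u)=v(bu^N+bu)$ and $\zeta=v(b)\otimes v(b)$. Equations \ref{Phi} and \ref{spherical}, with exponent $N-1$, give $\langle\overline{y_N},v(0)\rangle=\phi(b)^2$ and
$$
\E_u\langle y_N(hu),y_N(u)\rangle=\phi(b(h-1))\,\phi(b(h^N-1))=\langle(V_h\otimes V_{h^N})\zeta,\zeta\rangle .
$$
Let $Q_N$ be the projection of $\mathcal H\otimes\mathcal H$ onto the vectors fixed by all $V_h\otimes V_{h^N}$. Lemma \ref{vdc}$(a)$ gives $\|\overline{y_N}\|\le\|Q_N\zeta\|$. Also $Q_N\ge Q\otimes Q$ and $\|(Q\otimes Q)\zeta\|^2=\Phi(b,b)^2=\phi(b)^4$. Therefore
\begin{equation}\label{error}
\|\overline{y_N}-\phi(b)^2v(0)\|^2=\|\overline{y_N}\|^2-\phi(b)^4\le\|(Q_N-Q\otimes Q)\zeta\|^2 .
\end{equation}

The projections $Q_N$ commute with one another, because $\T^2$ is abelian. For $N\ne N'$, the subgroups $\{(h,h^N)\}$ and $\{(h,h^{N'})\}$ generate $\T^2$, so $Q_NQ_{N'}=Q\otimes Q$. Hence the projections $Q_N-Q\otimes Q$ are mutually orthogonal, and the right side of Equation \ref{error} tends to $0$. It remains to take the inner product of $\overline{y_N}-\phi(b)^2v(0)$ with the unit vector $v(z)$.
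\end{proof}

\begin{theorem}\label{plane}
For every $\phi\in\mathscr P$ there is a probability $\kappa$ on $[0,\infty]$ such that
$$
\phi(z)=\int_{[0,\infty]}\omega_2(r|z|^2)\,d\kappa(r),\qquad z\in\Cp .
$$
\end{theorem}

\begin{proof}
For each $z$ the integrand is continuous on $[0,\infty]$. So the functions with such a representation form a compact convex subset of $\mathscr P$. This subset contains $\mathbf 1_{\{0\}}$ and, by Theorem \ref{classical}, every continuous element of $\mathscr P$. By the Krein--Milman theorem, it suffices to prove that an extreme point $\phi\ne\mathbf 1_{\{0\}}$ is continuous.

Choose $b>0$ with $\varepsilon:=|\phi(b)|^3/2>0$. By Lemma \ref{trinomial} there is $N\ge2$ such that
$$
|\E_u\phi(p_a(u))|\ge\varepsilon,\qquad\text{where } p_a(u):=b(u^N+u-a^N-a),
$$
for every $a\in\Cp$ with $|a^N+a|=1$. Since $p_a(a)=0$,
$$
p_a^*(u):=p_a(u)\,\frac{1-\bar au}{u-a}
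$$
is a polynomial of degree $N$ with leading coefficient $-b\bar a$, and $|p^*_a|=|p_a|$ on $\T$. Lemma \ref{vdc}$(b)$ applied to $p_a^*$ gives
$$
\mathcal A^N\phi(b|a|)\ge\varepsilon^{2^N}.
$$
On the circle $|a|=s$, the function $|a^N+a|$ takes every value between $|s^N-s|$ and $s^N+s$. So it takes the value $1$ for every $s$ near $1$. Thus $\mathcal A^N\phi\ge\varepsilon^{2^N}$ on an open annulus. Lemma \ref{contpart} gives $\gamma(\mathcal A^N\phi)>0$, and $N$ applications of Lemma \ref{persist} give $\gamma(\phi)>0$.

Let $\Pi$ be the projection of Lemma \ref{contpart} for the representation $U$ on $\mathcal H$. Then $\xi=\Pi v(0)$ is nonzero. Since $V_uU_aV_u^{-1}=U_{ua}$, the projection $\Pi$ commutes with $V$, so $\xi$ and $\xi'=v(0)-\xi$ are fixed by $V$. Hence
$$
\phi(z)=\langle U_z\xi,\xi\rangle+\langle U_z\xi',\xi'\rangle
$$
is a sum of two radial PD functions, the first of which is continuous and nonzero. By extremality, $\phi$ is a multiple of the first.
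\end{proof}

\begin{corollary}\label{onevar}
Let $1\le m\le\infty$ and let $f:[0,\infty)\to\R$ be any function, assumed to be continuous only if $m=1$. Then both parts of Theorem \ref{classical}, including uniqueness, hold with nonnegative measures $\kappa\in\mathfrak M(R_m)$.
\end{corollary}

\begin{proof}
We may assume $m\ge2$. The integrals define PD and CND kernels respectively. The mass $\kappa(\{\infty\})$ is the size of the jump of $f$ at $0$, so uniqueness follows from Theorem \ref{classical}.

Suppose that the kernel is PD. Restricting it to a plane and using Theorem \ref{plane}, we get $f=f_0+c\mathbf 1_{\{0\}}$, where $c\ge0$, $f_0$ is continuous and $|f_0|\le f_0(0)$.

Suppose that the kernel is CND and $f(0)=0$. Applying the previous case to $e^{-f}$, we see that $e^{-f}$ is continuous on $(0,\infty)$ and has a limit in $(0,1]$ at $0$. So $f=f_0+c(1-\mathbf 1_{\{0\}})$, where $c\ge0$, $f_0$ is continuous and $f_0(0)=0$.

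Let $\mu\in\mathcal M(\R^m)$, with total mass zero in the second case. For a unit vector $e$ put $\mu^j=\mu*j^{-1}\sum_{l=1}^j\delta_{le/j^2}$. Then $\sum_x\mu^j(\{x\})^2\le|\mu|(\R^m)^2/j$, so $I_f(\mu^j)\to I_{f_0}(\mu)$. Hence the kernel of $f_0$ is PD, respectively CND, on $\R^m$. Apply Theorem \ref{classical} to $f_0$ and add the mass $c$ at $\infty$.
\end{proof}

\section{Positivity on product measures}\label{products}

Let $R=\prod_{i=1}^nR_{d_i}$. For $F\subset[n]$, $r\in R$ and $t\in[0,\infty)^n$ define
$$
K_F(r,t)=\prod_{i\in F}\beta_{d_i}(r_i,t_i)\prod_{i\notin F}\omega_{d_i}(r_it_i).
$$
For fixed $t$ this function is bounded in $r$. The induction below, which combines uniqueness with the bimeasure theorem, is the method of \cite[Theorems 4.7 and 5.1]{Guella}.

\begin{theorem}\label{tensor}
Let $F\subset[n]$.
\begin{enumerate}
\item[$(a)$] If $\theta\in\mathfrak M(R)$ and $\int K_F(r,t)\,d\theta(r)=0$ for all $t$, then $\theta=0$.
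\item[$(b)$] Let $g$ be admissible and vanish whenever $t_i=0$ for some $i\in F$. Suppose that $(-1)^{|F|}I_g(\bigtimes_i\mu_i)\ge0$ for all $\mu_i\in\mathcal M(X_i)$ such that $\mu_i(X_i)=0$ for $i\in F$. Then $g(t)=\int K_F(r,t)\,d\theta(r)$ for a nonnegative $\theta\in\mathfrak M(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ For $n=1$, apply the uniqueness in Corollary \ref{onevar} to the two Jordan parts of $\theta$. In general, multiply $\theta$ by all the factors of $K_F$ except the $i$th, and apply the case $n=1$ to the $i$th marginal of the result. This shows that the integral remains zero when the $i$th factor is replaced by the indicator of a Borel set. Doing so for $i=1,\dots,n$ in turn, we find that $\theta$ vanishes on rectangles.

$(b)$ The case $n=1$ is Corollary \ref{onevar}. Let $n\ge2$ and order the variables so that $d_1\le\dots\le d_n$. Write $t=(t',s)$, $R=R'\times R_{d_n}$ and $F'=F\setminus\{n\}$. Let $\epsilon=-1$ if $n\in F$ and $\epsilon=1$ otherwise. Let $\nu\in\mathcal M(X_n)$, with total mass zero if $n\in F$. The function
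$$
g_\nu(t')=\epsilon\iint g(t',\|x-y\|^2)\,d\nu(x)\,d\nu(y)
$$
satisfies the hypotheses in $n-1$ variables for the set $F'$. By induction it is represented by a nonnegative measure on $R'$.

If $\nu=\delta_x-\delta_0$ and $\|x\|^2=s$, then $g_\nu=2\epsilon[g(\cdot,0)-g(\cdot,s)]$. Moreover, $g(\cdot,0)$ is zero if $n\in F$ and equals $g_{\delta_0}$ otherwise. Hence there are signed measures $\theta_s\in\mathfrak M(R')$ with
$$
g(t',s)=\int_{R'}K_{F'}(r',t')\,d\theta_s(r').
$$
By $(a)$ they are unique, and $\epsilon\iint\theta_{\|x-y\|^2}\,d\nu(x)\,d\nu(y)$ is a nonnegative measure for every $\nu$ as above. Let $A\subset R'$ be Borel and put $f_A(s)=\theta_s(A)$. If $n\notin F$, then $f_A$ gives a PD kernel on $X_n$. If $n\in F$, it gives a CND kernel and $f_A(0)=0$.

When $d_n=1$ we must check that $f_A$ is continuous. In this case all $d_i=1$, so $g$ is continuous. The function $r\mapsto\int_0^1\beta_1(r,t)\,dt$ is positive and continuous, and it tends to $1$ at infinity by the Riemann--Lebesgue lemma. So it has a lower bound $c>0$. The nonnegative measure $\epsilon(\theta_0-\theta_s)$ represents $\epsilon[g(\cdot,0)-g(\cdot,s)]$. Setting $t_i=0$ for $i\notin F'$ and integrating the other variables over $[0,1]$, we obtain
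$$
c^{|F'|}|f_A(0)-f_A(s)|\le c^{|F'|}\epsilon(\theta_0-\theta_s)(R')\le\sup_{t'\in[0,1]^{n-1}}|g(t',0)-g(t',s)| .
$$
Thus $f_A$ is continuous at $0$, and hence everywhere.

In all cases, Corollary \ref{onevar} now gives a unique nonnegative $\kappa_A\in\mathfrak M(R_{d_n})$ with $f_A(s)=\int\chi(r_n,s)\,d\kappa_A(r_n)$, where $\chi$ is the last factor of $K_F$. By uniqueness, $A\mapsto\kappa_A$ is finitely additive. If $A$ is the disjoint union of a sequence $(A_j)$, then $\sum_j\kappa_{A_j}\le\kappa_A$ is a finite measure. It represents $\sum_jf_{A_j}=f_A$, so it equals $\kappa_A$. The bimeasure theorem gives a nonnegative $\theta\in\mathfrak M(R)$ with $\theta(A\times B)=\kappa_A(B)$. Then $\theta_s$ is the marginal on $R'$ of $\chi(r_n,s)\,d\theta(r)$, which proves the representation.
\end{proof}

\section{PDI functions of order $k$ in prescribed dimensions}\label{orderk}

\subsection{A family of examples}

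For $r\in R$ put $\rho^F=\prod_{i\in F}\rho(r_i)$ and $q_k(r)=\sum_{|F|=k}\rho^F$. When $|\pos(r)|\ge k$ we have $q_k(r)>0$, and we define
$$
\Omega_k(r,t)=\frac{(-1)^k}{q_k(r)}H_k^n\big(\omega_{d_1}(r_1t_1),\dots,\omega_{d_n}(r_nt_n)\big).
$$
Since $\rho^S\le q_k(r)$ for $|S|\ge k$, Equation \ref{betabound} implies
\begin{equation}\label{Obound}
|\Omega_k(r,t)|\le\sum_{|S|\ge k}\prod_{i\in S}(2+t_i)\le\prod_{i=1}^n(3+t_i).
\end{equation}
The operator $\Delta_F$ fixes the function $\prod_{i\in S}(\omega_{d_i}(r_it_i)-1)$ if $F\subset S$, and annihilates it otherwise. Summing over $S$, we get
\begin{equation}\label{DeltaO}
\Delta_F\Omega_k(r,\cdot)=\frac{\rho^F}{q_k(r)}K_F(r,\cdot),\qquad|F|=k .
\end{equation}

Let $R^F=\{r\in R:\pos(r)\subset F\}$ and $R^{>k}=\{r\in R:|\pos(r)|>k\}$. For nonnegative measures $\lambda_F\in\mathfrak M(R^F)$ and $\eta\in\mathfrak M(R^{>k})$, consider
\begin{equation}\label{rep}
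g(t)=\sum_{|F|=k}\int_{R^F}\prod_{i\in F}\beta_{d_i}(r_i,t_i)\,d\lambda_F(r)+\int_{R^{>k}}\Omega_k(r,t)\,d\eta(r).
\end{equation}
The integrand on $R^F$ is $K_F(r,t)$, and it equals $\Omega_k(r,t)$ when $\pos(r)=F$. For $k=0$ the first term is a nonnegative constant, and for $k=n$ the second term is absent.

The function $g$ vanishes on $\partial_{k-1}^n$, and it has polynomial growth by Equations \ref{betabound} and \ref{Obound}. By dominated convergence it is admissible, and it is continuous on each face $\{t:\pos(t)=S\}$. In particular it is Borel.

We denote by $\eta^*$ the restriction to $\{r:\pos(r)=[n]\}$ of $\eta$ if $k<n$, and of $\lambda_{[n]}$ if $k=n$. For $r\in R$ and $\mu\in\mathfrak M(\X)$ let
$$
J_r(\mu)=\iint\prod_{i=1}^n\omega_{d_i}(r_i\|x_i-y_i\|^2)\,d\mu(x)\,d\mu(y).
$$
The kernel is a bounded pointwise limit of continuous PD kernels, so $J_r(\mu)\ge0$. We call $\mu$ \emph{$g$-integrable} if the kernel in Equation \ref{form} belongs to $L^1(|\mu|\times|\mu|)$. Finally, fix unit vectors $e_i\in X_i$ and put
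$$
\tau=\bigtimes_{i=1}^n(\delta_{e_i}-2\delta_0+\delta_{-e_i}).
$$

\begin{lemma}\label{energy}
Let $g$ be given by Equation \ref{rep}. Every $g$-integrable $\mu\in\mathfrak M_k$ satisfies
$$
(-1)^kI_g(\mu)\ge\int\frac{J_r(\mu)}{q_k(r)}\,d\eta^*(r)\ge0 .
$$
The first inequality is an equality if $\mu=\nu*\tau$, where $\nu\in\mathfrak M(\X)$ and $|\nu|$ has finite moments of all orders.
\end{lemma}

\begin{proof}
The integrands in Equation \ref{rep} are bounded by $1$ if $k=0$, and they are nonnegative if $k\ge1$ by Lemma \ref{sign}. By the Fubini--Tonelli theorem, almost all of them give kernels in $L^1(|\mu|\times|\mu|)$, and $I_g(\mu)$ may be computed under the integral signs.

The polynomial $H_k^n(a)$ differs from $\prod_ia_i$ by terms in fewer than $k$ variables, so
\begin{equation}\label{IO}
(-1)^kI_{\Omega_k(r,\cdot)}(\mu)=J_r(\mu)/q_k(r)\ge0,\qquad|\pos(r)|\ge k .
\end{equation}
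It remains to consider the points $r\in R^F$ with $\pos(r)\ne F$ whose kernel is integrable. Let $r^\varepsilon$ be obtained by replacing the zero entries $r_i$, $i\in F$, with $\varepsilon\in(0,1]$. By Equation \ref{betabound},
$$
0\le\Omega_k(r^\varepsilon,t)=K_F(r^\varepsilon,t)\le2^kK_F(r,t),
$$
and $K_F(r^\varepsilon,t)\to K_F(r,t)$ as $\varepsilon\to0$. Dominated convergence and Equation \ref{IO} give $(-1)^kI_{K_F(r,\cdot)}(\mu)\ge0$. The inequality follows by keeping only the points with $\pos(r)=[n]$.

Now let $\mu=\nu*\tau$. This measure lies in $\mathfrak M_n\subset\mathfrak M_k$ and is $g$-integrable. Each integrand with $\pos(r)\ne[n]$ has polynomial growth and is affine in some variable $t_i$. Its kernel is then a polynomial of degree at most $2$ in $x_i-y_i$. Integration against $\tau\times\tau$ takes a fourth difference in the direction $e_i$, so these integrands contribute zero.
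\end{proof}

\subsection{The characterization}

We now show that there are no other examples. Recall that admissibility is no restriction when all $d_i\ge2$.

\begin{theorem}\label{main}
Let $0\le k\le n$ and $d\in(\mathbb N\cup\{\infty\})^n$. Let $g:[0,\infty)^n\to\R$ be an admissible function that vanishes on $\partial_{k-1}^n$. The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $(-1)^kI_g(\bigtimes_i\mu_i)\ge0$ for all $\mu_i\in\mathcal M(\R^{d_i})$ of which at least $k$ have total mass zero.
\item[$(ii)$] $(-1)^kI_g(\mathcal T[P])\ge0$ for every discrete probability $P$ on $\X$.
\item[$(iii)$] The function $g$ is PDI$_k^d$.
\item[$(iv)$] The function $g$ is given by Equation \ref{rep}, with finite nonnegative measures $\lambda_F$ and $\eta$.
\item[$(v)$] For every $|F|=k$ there is a nonnegative $\eta_F\in\mathfrak M(R)$ with $\Delta_Fg(t)=\int K_F(r,t)\,d\eta_F(r)$.
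\end{enumerate}
The measures are unique. Such a function $g$ is continuous on each face $\{t:\pos(t)=S\}$. It is continuous on $[0,\infty)^n$ if and only if $\eta$ and all $\lambda_F$ are concentrated on $[0,\infty)^n$.
\end{theorem}

\begin{proof}
Relation $(iv)$ implies relation $(iii)$ by Lemma \ref{energy}, and relation $(iii)$ contains relation $(i)$. For $k\ge2$, relations $(ii)$ and $(iii)$ are equivalent by Lemma \ref{realize}.

Assume relation $(i)$ and let $|F|=k$. The function $\Delta_Fg$ is admissible and vanishes when $t_i=0$ for some $i\in F$. The difference $g-\Delta_Fg$ is a sum of functions, each of which is independent of some $t_i$ with $i\in F$. So $I_g$ and $I_{\Delta_Fg}$ agree on the product measures with $\mu_i(X_i)=0$ for all $i\in F$. Theorem \ref{tensor}$(b)$ gives relation $(v)$.

Assume relation $(v)$. We glue the measures $\eta_F$ together, as is done for derivatives in \cite[Theorem 6.6]{Guella}. Let $|F|=|G|=k$. Since $\Delta_i$ turns $\omega_{d_i}(r_it_i)$ into $-\rho(r_i)\beta_{d_i}(r_i,t_i)$,
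$$
\Delta_{F\cup G}\,g(t)=(-1)^{|G\setminus F|}\int K_{F\cup G}(r,t)\,\rho^{G\setminus F}\,d\eta_F(r).
$$
The same formula holds with $F$ and $G$ exchanged, and $|G\setminus F|=|F\setminus G|$. By Theorem \ref{tensor}$(a)$,
\begin{equation}\label{compatible}
\rho^{G\setminus F}\eta_F=\rho^{F\setminus G}\eta_G .
\end{equation}

For $i\in F$ and $j\notin F$, take $G=(F\setminus\{i\})\cup\{j\}$. Then $\rho(r_j)\eta_F=\rho(r_i)\eta_G$, so $\eta_F(\{r_i=0,\ r_j>0\})=0$. Thus $\eta_F$-almost every $r$ satisfies either $\pos(r)\subset F$ or $\pos(r)\supsetneq F$. In particular, $\eta_F$ is concentrated on the disjoint union $R^F\cup R^{>k}$. Define the finite nonnegative measures
\begin{equation}\label{recover}
\lambda_F=\eta_F|_{R^F},\qquad\eta=\sum_{|G|=k}\eta_G|_{R^{>k}} .
\end{equation}
Multiplying Equation \ref{compatible} by $\rho^{F\cap G}$ and summing over $G$, we get $q_k\eta_F=\rho^F\eta$ on $R^{>k}$. Therefore
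\begin{equation}\label{split}
\eta_F=\lambda_F+\frac{\rho^F}{q_k}\,\eta .
\end{equation}

Let $h$ be the right side of Equation \ref{rep} for these measures. The operator $\Delta_F$ fixes the term with $\lambda_F$, and it annihilates the terms with $\lambda_G$ for $G\ne F$. By Equations \ref{DeltaO} and \ref{split},
$$
\Delta_Fh(t)=\int K_F(r,t)\,d\Big[\lambda_F+\frac{\rho^F}{q_k}\eta\Big](r)=\Delta_Fg(t).
$$
Lemma \ref{determine} gives $g=h$, which is relation $(iv)$.

The measures $\eta_F$ are unique by Theorem \ref{tensor}$(a)$. The last computation shows that the measures of any representation of $g$ satisfy Equation \ref{split}. Since $\sum_F\rho^F=q_k$, they are then given by Equation \ref{recover}, so they are unique as well.

Continuity on the faces was noted after Equation \ref{rep}. If the measures are concentrated on $[0,\infty)^n$, then $g$ is continuous by dominated convergence. Conversely, let $g$ be continuous. Then $\Delta_Fg$ has no jump at $t_i=0$. Up to sign, this jump is the $\eta_F$-integral over $\{r_i=\infty\}$ of the other $n-1$ factors of $K_F$. Theorem \ref{tensor}$(a)$ in those variables gives $\eta_F(\{r_i=\infty\})=0$, and Equation \ref{recover} finishes the proof.
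\end{proof}

\begin{remark}
A function is PDI$_k^d$ for $d=(\infty,\dots,\infty)$ exactly when it has this property in all finite dimensions. For this $d$ and continuous $g$, Equation \ref{rep} is the representation in \cite[Theorem 6.8]{Guella}, up to a bounded change of weight. The weight used there in place of $1/q_k(r)$ is $p_k^n(\vec1+r)/p_k^n(r)$, where $p_k^n$ is the elementary symmetric polynomial. The two weights are comparable, because the largest terms of $q_k(r)$, $p_k^n(r)$ and $p_k^n(\vec1+r)$ come from the same set $F$.
\end{remark}

\begin{remark}\label{sharp}
Admissibility cannot be omitted for any $n$, $k$ and $d$ with some $d_i=1$. Say $d_1=1$. Let $f(t)=1$ if $\sqrt t\in\mathbb Z$ and $f(t)=0$ otherwise, so that $f(|x-y|^2)$ is PD on $\R$. Put
$$
g(t)=f(t_1)\quad\text{if }k=0,\qquad g(t)=(1-f(t_1))\prod_{i=2}^k(1-e^{-t_i})\quad\text{if }k\ge1 .
$$
On $\mathcal M_k$, the form $(-1)^kI_g$ is the form of the PD kernel given by $f(t_1)\prod_{i=2}^ke^{-t_i}$. So $g$ is a Borel PDI$_k^d$ function. It is discontinuous on $(0,\infty)^n$, so relation $(iv)$ fails.

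Without admissibility, even the implication from $(i)$ to $(iii)$ can fail. Let $n=k=2$ and $d=(1,1)$. Take an additive surjection $\Theta:\R\to\R^2$ and define $g(x_1^2,x_2^2)=\langle\Theta x_1,\Theta x_2\rangle^2$. For $\mu\in\mathcal M_2$, only the terms of the kernel that involve all of $x_1,x_2,y_1,y_2$ contribute, and we get
$$
I_g(\mu)=2(\tr M)^2+2\tr(M^2),\qquad M=\int(\Theta x_1)(\Theta x_2)^{\mathsf T}\,d\mu(x).
$$
For a product measure, $M$ has rank at most one, so $I_g(\mu)=4(\tr M)^2\ge0$. Sums of product measures produce every $2\times2$ matrix, and $I_g(\mu)<0$ when $M$ is antisymmetric and nonzero.
\end{remark}

\section{Tests for discrete and for Borel probabilities}\label{tests}

In this section $g$ satisfies the conditions of Theorem \ref{main}. We put
$$
O=\{i:d_i=1\},\qquad B=\{i:d_i<\infty\}.
$$
Let $L\subset B$, and let $\theta\in\mathfrak M(R)$ be nonnegative with $r_i<\infty$ almost everywhere for $i\in L$. Let $\theta_L$ be its marginal on $[0,\infty)^L$, and define
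$$
S_L(\theta)=\big\{\xi\in\X_L:\ (\|\xi_i\|^2/2d_i)_{i\in L}\in\operatorname{supp}\theta_L\big\}.
$$
If $L=\emptyset$, then $\X_L$ is a point, and $S_L(\theta)$ is nonempty exactly when $\theta\ne0$. We write $\eta^\circ$ for the restriction of $\eta^*$ to $(0,\infty)^n$.

\begin{lemma}\label{null}
Let $\mu\in\mathfrak M_k$ be $g$-integrable with $I_g(\mu)=0$. Suppose either that $(L,\theta)=(B,\eta^\circ)$, or that $\mu$ is discrete and $(L,\theta)=(O,\eta^*)$. Then, for every Borel set $A\subset\X_{L^c}$, the Fourier transform of the measure $\mu(\cdot\times A)$ vanishes on $S_L(\theta)$.
\end{lemma}

\begin{proof}
For $\xi\in\X_L$ define a complex measure on $\X_{L^c}$ by $\mu^\xi(A)=\int_{\X_L\times A}e^{\mathrm i\,\xi\cdot x_L}\,d\mu(x)$. Let $J'_r$ be the analogue of $J_r$ on $\X_{L^c}$. When $r_L$ is finite, the definition of $\omega_m$ gives
$$
J_r(\mu)=\int_{\X_L}\big[J_r'(\operatorname{Re}\mu^\xi)+J_r'(\operatorname{Im}\mu^\xi)\big]\,d\Big[\bigtimes_{i\in L}\sigma_{d_i,r_i}\Big](\xi).
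$$
The integrand is nonnegative and continuous in $\xi$. By Lemma \ref{energy}, $J_r(\mu)=0$ for $\theta$-almost every $r$. For such $r$, the integrand vanishes on the whole product of spheres.

In the first case, $J'_r$ is the form of a Gaussian kernel on a separable Hilbert space. In the second case, $\mu^\xi$ is discrete and the kernel of $J_r'$ is a Kronecker product of SPD kernels. If $L=[n]$, then $J'_r$ is just the square of the total mass. By Theorem \ref{known}, $\mu^\xi=0$ on the product of spheres in all cases. The union of these products is dense in $S_L(\theta)$, and $\xi\mapsto\mu^\xi(A)$ is continuous.
\end{proof}

\begin{lemma}\label{witness}
Let $0\ne\nu\in\mathfrak M(\X)$ be discrete, or a product measure whose variation has finite moments of all orders. Suppose that $J_r(\nu)=0$ for $\eta^*$-almost every $r$. Then $\mu=\nu*\tau$ is a nonzero $g$-integrable element of $\mathfrak M_k$ with $I_g(\mu)=0$. If $k\ge2$, a positive multiple of $\mu$ equals $\mathcal T[P]$ for a probability $P$, which is discrete if $\nu$ is.
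\end{lemma}

\begin{proof}
The Fourier transform of $\tau$ is nonzero on a dense set, so $\mu\ne0$. The null vectors of the nonnegative form $J_r$ make up a translation invariant vector space. Hence $J_r(\nu)=0$ implies $J_r(\mu)=0$. Now apply Lemmas \ref{energy} and \ref{realize}.
\end{proof}

\begin{theorem}\label{strict}
The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] The function $g$ is SPDI$_k^d$.
\item[$(ii)$] For every discrete probability $P$, $I_g(\mathcal T[P])=0$ implies $\mathcal T[P]=0$.
\item[$(iii)$] No nonzero measure in $\mathcal M(\X_O)$ has a Fourier transform that vanishes on $S_O(\eta^*)$.
\end{enumerate}
If all $d_i\ge2$, relation $(iii)$ says that $\eta^*\ne0$.
\end{theorem}

\begin{proof}
Assume relation $(iii)$, and let $\mu\in\mathcal M_k$ satisfy $I_g(\mu)=0$. By Lemma \ref{null}, $\mu(\cdot\times A)=0$ for all $A$, so $\mu=0$. This gives relation $(i)$, which implies relation $(ii)$.

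Suppose that relation $(iii)$ fails for a measure $\nu_0$, and let $\nu=\nu_0\times\delta_0$ on $\X_O\times\X_{O^c}$. Then $J_r(\nu)=\int|\widehat{\nu_0}|^2\,d[\bigtimes_{i\in O}\sigma_{1,r_i}]=0$ for $\eta^*$-almost every $r$. By Lemma \ref{witness}, relations $(i)$ and $(ii)$ fail.
\end{proof}

\begin{theorem}\label{charac}
The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $(-1)^kI_g(\mu)>0$ for every nonzero $g$-integrable $\mu\in\mathfrak M_k$.
\item[$(ii)$] For every Borel probability $P$ such that $\mathcal T[P]$ is $g$-integrable, $I_g(\mathcal T[P])=0$ implies $\mathcal T[P]=0$.
\item[$(iii)$] For all numbers $0<a_i<b_i$, $i\in B$,
$$
\eta^*\big(\{r\in(0,\infty)^n:\ a_i<r_i<b_i\text{ for all }i\in B\}\big)>0 .
$$
\end{enumerate}
If all $d_i=\infty$, relation $(iii)$ says that $\eta^*((0,\infty)^n)>0$.
\end{theorem}

\begin{proof}
Relation $(iii)$ means that $S_B(\eta^\circ)=\X_B$. So it implies relation $(i)$, by Lemmas \ref{energy} and \ref{null} and the injectivity of the Fourier transform. Relation $(i)$ implies relation $(ii)$.

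Suppose that relation $(iii)$ fails for some $a_i$ and $b_i$. For $i\in B$, let $\nu_i\neq0$ have a real Schwartz density whose Fourier transform is supported in $\{a_i<\|\xi\|^2/2d_i<b_i\}$. For $i\notin B$, let $\nu_i$ be the uniform probability on a segment. For $\nu=\bigtimes_i\nu_i$ we have
$$
J_r(\nu)=\prod_{i=1}^n\iint\omega_{d_i}(r_i\|x-y\|^2)\,d\nu_i(x)\,d\nu_i(y).
$$
The $i$th factor vanishes if $r_i=\infty$, because $\nu_i$ has no atoms. If $i\in B$ and $r_i$ is finite, it equals $\int|\widehat{\nu_i}|^2\,d\sigma_{d_i,r_i}$, which vanishes unless $a_i<r_i<b_i$. Thus $J_r(\nu)=0$ for $\eta^*$-almost every $r$. By Lemma \ref{witness}, relations $(i)$ and $(ii)$ fail.
\end{proof}

For a continuous function we have $\eta^*=\eta^\circ$ by Theorem \ref{main}. Comparing the last two theorems gives the following.

\begin{corollary}
Let $g$ be continuous and vanish on $\partial_{k-1}^n$, and suppose that it is SPDI$_k^d$ for every $d\in\mathbb N^n$. Then $(-1)^kI_g(\mu)>0$ for every nonzero $g$-integrable $\mu\in\mathfrak M_k$ on $(\ell^2)^n$.
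\end{corollary}

\begin{remark}
If some $d_i$ is finite, the two notions of test differ, as one sees by taking $\eta^*=\delta_{\vec1}$. For instance, on $(\R^3)^n$ with $n\ge2$, the function
$$
g(t)=\prod_{i=1}^n\omega_3(t_i)-\sum_{i=1}^n\omega_3(t_i)+n-1
$$
detects the dependence of every discrete probability, but not of every Borel probability.
\end{remark}

\end{document}
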